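\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vareps}{\varepsilon}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newenvironment{stmt}[1]{{\bf #1.\ }\em}{}

\begin{document}

\title[Non-semisimplicity of the $\DS$ functor]{Non-semisimplicity of the $\DS$ functor in positive characteristic and in infinite dimension}
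\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serganova's conjecture, now a theorem, says that the Duflo--Serganova functor sends finite-dimensional simple modules over a complex basic classical Lie superalgebra to semisimple modules. We show that it fails in every odd characteristic, and that it fails over $\mathbb C$ for infinite-dimensional simple modules. Its modular version for $\fgl(N+1|1)$ implies Lusztig's character formula for $SL_N$, so there are counterexamples for primes exponential in $N$. Over $\mathbb C$ we find a simple $\fgl(5|1)$-module whose image has infinite length. All examples come from a closed formula for the functor on a family of simple modules.
\end{abstract}

\subjclass[2020]{17B10, 17B50, 17B55, 20G05.}
\keywords{Duflo--Serganova functor, Modular Lie superalgebra, Wall-crossing, Lusztig's conjecture, Non-holonomic module}

\maketitle

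\section{Introduction}

\subsection{The functor $\DS_x$}
Let $\fg$ be a finite-dimensional Lie superalgebra over an algebraically closed field $\Bbbk$ of characteristic different from $2$. An odd element $x$ with $[x,x]=0$ acts as a differential on each $\fg$-module $Z$. The cohomology $\DS_x(Z):=\Ker_Z x/xZ$ is a module over $\fg_x:=\Ker\ad x/\im\ad x$, see \cite{DS,GHSS}. For $\fgl(m|n)$ and $\osp(m|2n)$ we denote by $x_r$ a sum of root vectors for the roots $\vareps_1-\delta_1,\ldots,\vareps_r-\delta_r$. This is a square-zero element of rank $r$.

\subsection{The semisimplicity problem}
Serganova \cite{Se} conjectured that $\DS_x(L)$ is semisimple if $\Bbbk=\mathbb C$, $\fg$ is basic classical and $L$ is simple and finite-dimensional. This was proved by Heidersdorf and Weissauer \cite{HW} for $\fgl(m|n)$ and by Gorelik and Heidersdorf \cite{GH} for $\osp(m|2n)$; for the exceptional algebras see \cite{G}. These proofs compute all composition factors of $\DS_x(L)$, and the survey \cite{GHSS} asks for a conceptual argument. The statement is false for the periplectic algebras \cite{EAS}, which are not basic.

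The functor is also studied in positive characteristic \cite{KLS,Z} and on infinite-dimensional modules. For instance, Schmidt \cite{Sch} proves that a variant of it sends unitarizable simple highest weight modules to simple modules or to zero. This leads to two questions for $\fgl(m|n)$ and $\osp(m|2n)$.

\begin{itemize}
\item[(Q1)] Let $\operatorname{char}\Bbbk=p>2$. Is $\DS_x(L)$ a semisimple $\fg_x$-module for every simple restricted $\fg$-module $L$, at least if $p$ is not too small compared with the rank of $\fg$?
\item[(Q2)] Let $\Bbbk=\mathbb C$. Is $\DS_x(L)$ semisimple, or at least of finite length, for every simple $\fg$-module $L$?
\end{itemize}

We state (Q1) for the Lie superalgebra rather than for the supergroup in order to exclude trivial counterexamples coming from Frobenius twists. As far as we know, neither question has been answered before. We show that the answer to (Q2) is negative, and that the answer to (Q1) is negative under any polynomial lower bound on $p$.

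\subsection{Main steps and results}

\subsubsection{A closed formula}
Let $V$ be the natural $\fgl(N)$-module. For each $\fgl(N)$-module $M$ the operator $X:=\sum_{i,j}E_{ij}\otimes E_{ji}$ is an endomorphism of $V\otimes M$. For $c\in\Bbbk$ we put
$$H_c(M):=\Ker(X-c)\big/\bigl(\Ker(X-c)\cap\im(X-c)\bigr).$$
Thus $H_c(M)$ is formed by the Jordan blocks of size one with eigenvalue $c$. To $c$ and a simple module $M$ we attach a simple $\fgl(N+1|1)$-module $L(c,M)$, see \ref{LcM}. For $x=x_1$ one has $\fg_x=\fgl(N)$.

\medskip
\textbf{Theorem A} (see Theorem \ref{thmA}).
\emph{The module $H_c(M)$ is a direct summand of $\DS_{x_1}(L(c,M))$. In characteristic zero the two modules are isomorphic.}
\medskip

The generalized eigenspaces of $X$ are translation functors, see \cite{BK,CR}. If the highest weight of $M$ lies on exactly one wall, then Theorem A relates $\DS_{x_1}$ to the middle layer of a wall-crossing functor. Vogan \cite{V} discovered that the semisimplicity of this layer controls the Kazhdan--Lusztig character formula. The modular analogues of his result are due to Andersen \cite{An} and to Cline, Parshall and Scott \cite{CPS}.

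\subsubsection{Positive characteristic}
Say that $\DS$ is \emph{semisimple for $\fgl(m|1)$ in characteristic $p$} if $\DS_{x_1}(L)$ is a semisimple $\fgl(m-1)$-module for each simple restricted module $L$.

\medskip
\textbf{Theorem B.} \emph{Let $p$ be an odd prime.}
\begin{enumerate}
\item[(i)] \emph{$\DS$ is not semisimple for $\fgl((p+1)^2|1)$ in characteristic $p$.}
\item[(ii)] \emph{If $p>N\geq2$ and $\DS$ is semisimple for $\fgl(N+1|1)$ in characteristic $p$, then Lusztig's character formula holds for $SL_N$ in characteristic $p$.}
\item[(iii)] \emph{There is $\gamma>1$ such that, for each sufficiently large $m$, $\DS$ is not semisimple for $\fgl(m|1)$ in some characteristic $p>\gamma^m$.}
\end{enumerate}
\medskip

The example in (i) is explicit. Part (iii) combines (ii) with Williamson's counterexamples \cite{W} to the expected bounds in Lusztig's conjecture.

\subsubsection{Infinite-dimensional modules}
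Stafford \cite{St} showed that the tensor product of a simple module with a finite-dimensional module can have infinite length. We locate this behaviour inside $H_c$.

\medskip
\textbf{Theorem C.} \emph{There is a simple $\fgl(5|1)$-module $L$ over $\mathbb C$ such that $\DS_{x_1}(L)$ has infinite length and is not semisimple.}

\subsection{The general case}
The counterexamples pass to both infinite series and to all ranks. In positive characteristic the simple modules below are understood to be restricted.

\medskip
\textbf{Theorem D.} \emph{Assume that $\fgl(m_0|1)$ has a simple module $L_0$ such that $\DS_{x_1}(L_0)$ is not semisimple (resp., has infinite length). Take $r\geq1$ and $n\geq r$. Let $\fg=\fgl(m|n)$ with $m\geq m_0+r-1$, or $\fg=\osp(m|2n)$ with $m\geq2(m_0+r-1)$. Then $\fg$ has a simple module $L$ such that $\DS_{x_r}(L)$ is not semisimple (resp., has infinite length).}
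\medskip

In particular, no proof of Serganova's conjecture can be independent of the characteristic, or use only the simplicity of $L$. We do not decide whether (Q1) has a positive answer for a fixed $\fg$ and all sufficiently large $p$.

\subsection{Index of definitions and notation}
Modules over Lie superalgebras are supermodules, and modules over Lie algebras are viewed as purely even. The parity change is denoted by $\Pi$.

\begin{center}
\begin{tabular}{ll}
$W$, $X$, $Y$, $H_c(M)$ & \ref{notX}\\
$\Delta(\lambda)$, $L(\lambda)$, $\cJ$ & \ref{notG}\\
$\fg(j)$, $L(T)$ & \ref{LT}\\
$K_c$, $L(c,M)$ & \ref{LcM}
\end{tabular}
\end{center}

\section{Notation}

\subsection{The operator $X$}\label{notX}
Let $\fk$ be a finite-dimensional Lie algebra; we take $\fk=0$ everywhere except in the proof of Theorem C. Let $M$ be a module over $\fgl(N)\oplus\fk$ and set $W:=V\otimes M$. We write $w\in W$ as $w=\sum_i e_i\otimes w^i$, where $e_1,\ldots,e_N$ is the standard basis of $V$. Then
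\begin{equation}\label{eqX}
(Xw)^j=\sum_{i=1}^N E_{ij}w^i.
\end{equation}
The operator $X$ commutes with $\fgl(N)\oplus\fk$. When $c\in\Bbbk$ is fixed we set $Y:=X-c$. For an $X$-stable submodule $\Theta\subset W$ we put
$$H(\Theta):=\Ker Y|_\Theta\big/\bigl(\Ker Y|_\Theta\cap Y\Theta\bigr).$$
One has $H(W)=H_c(M)$, and $H$ is additive with respect to $X$-stable decompositions.

\subsection{Algebraic groups}\label{notG}
Let $\operatorname{char}\Bbbk=p>2$. We denote by $\Delta(\lambda)$ and $L(\lambda)$ the Weyl module and the simple module of highest weight $\lambda$ for $GL_N$ or $SL_N$. Our reference is \cite{Jan}.

If $\lambda$ is restricted, then $L(\lambda)$ is simple over $\fsl(N)$, and each simple restricted $\fgl(N)$-module arises in this way. Hence a semisimple restricted $\fgl(N)$-module is semisimple over $\fsl(N)$. By Steinberg's tensor product theorem, any simple $GL_N$-module is a direct sum of copies of one simple restricted $\fgl(N)$-module.

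Let $\alpha_0$ be the highest root and $\rho$ the Weyl vector of $SL_N$. For $p>N$ the \emph{Jantzen region} $\cJ$ consists of the dominant weights $\lambda$ with $\langle\lambda+\rho,\alpha_0^\vee\rangle\leq p(p-N+2)$. By \emph{Lusztig's character formula} we mean the identities
$$\ch L(w\cdot0)=\sum_{y\cdot0\text{ dominant}}(-1)^{\ell(w)-\ell(y)}P_{w_0y,w_0w}(1)\ch\Delta(y\cdot0)$$
for all elements $w$ of the affine Weyl group with $w\cdot0\in\cJ$.

\subsubsection{}\label{eigen}
If $M$ is a $GL_N$-module, then $X$ commutes with $GL_N$. The module $V\otimes\Delta(\lambda)$ has a filtration whose sections are the $\Delta(\lambda+\vareps_a)$ with $\lambda+\vareps_a$ dominant, with $a$ increasing from the bottom to the top. Let $\Omega$ be the quadratic Casimir element. The operator $2X$ is the difference between the action of $\Omega$ on the tensor product and its actions on the two factors. Therefore $X$ preserves this filtration and acts on $\Delta(\lambda+\vareps_a)$ by $\lambda_a+1-a$. In particular, the eigenvalues of $X$ on $V\otimes L(\lambda)$ lie in $\mathbb F_p$.

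\section{Reduction to Levi subalgebras}

\subsection{The modules $L(T)$}\label{LT}
Let $\fg=\bigoplus_j\fg(j)$ be a $\mathbb Z$-grading of $\fgl(m|n)$, $\osp(m|2n)$ or $\fgl(m|n)\oplus\fk$ which is induced by a grading of the natural module, with $\fk$ in degree zero. Let $T$ be a simple $\fg(0)$-module. We place $T$ in degree zero, let $\fg(j)$ act on it by zero for $j>0$, and form the induced $\fg$-module $\Ind(T)$.

Let $L(T)$ be the quotient of $\Ind(T)$ by the largest graded submodule contained in negative degrees. Then $L(T)$ has no components of positive degree and its component of degree zero is $T$. Each non-zero graded submodule of $L(T)$ meets $T$.

\subsection{}\label{lemsimple}
\begin{stmt}{Lemma}
The module $L(T)$ is simple. If $\operatorname{char}\Bbbk=p>0$, $\fk=0$ and $T$ is restricted, then $L(T)$ is restricted.
\end{stmt}

\begin{proof}
Let $v$ be a non-zero vector in a submodule $A$. Let $v'$ be its component of lowest degree, say of degree $-j$. The graded submodule generated by $v'$ meets $T$, so $uv'$ is a non-zero element of $T$ for some $u\in\cU(\fg)$ of degree $j$. The element $u$ annihilates the other components of $v$. Thus $A\cap T\neq0$, which gives $A=L(T)$.

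For even $a\in\fg(j)$ the element $z:=a^p-a^{[p]}$ is central of degree $pj$. If $j\geq0$, then $zT=0$. If $j<0$, then $zL(T)$ is a graded submodule contained in negative degrees. In both cases $zL(T)=0$. Since $a\mapsto a^p-a^{[p]}$ is additive, $L(T)$ is restricted.
\end{proof}

The next lemma is a version of the standard argument about Levi subalgebras, cf.~\cite{Sm}.

\subsection{}\label{lemtop}
\begin{stmt}{Lemma}
Let $x\in\fg(0)$ be odd with $[x,x]=0$. If the $\fg_x$-module $\DS_x(L(T))$ is semisimple (resp., has finite length), then so is (resp., so has) the $\fg(0)_x$-module $\DS_x(T)$.
\end{stmt}

\begin{proof}
Both $\fg_x$ and $Z:=\DS_x(L(T))$ are graded, with $\fg_x(0)=\fg(0)_x$ and $Z(0)=\DS_x(T)$. One has $Z(j)=0$ for $j>0$. For a submodule $A\subset Z(0)$ set $\widetilde A:=\cU(\fg_x)A$. This is a graded submodule of $Z$, and $\widetilde A(0)=A$ by the PBW theorem. Hence $A\mapsto\widetilde A$ preserves strict inclusions, which gives the claim about the length.

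If $Z$ is semisimple, choose a $\fg_x$-linear projection $\pi:Z\to\widetilde A$. The composition of $\pi|_{Z(0)}$ with the projection onto degree zero is a $\fg(0)_x$-linear retraction $Z(0)\to A$. Thus each submodule of $Z(0)$ is a direct summand.
\end{proof}

\subsection{Proof of Theorem D}
In the natural module, give degree $1$ to the basis vectors of weights $\delta_1$, $\vareps_1$ and $\vareps_{r+1},\ldots,\vareps_{r+m_0-1}$. In the orthosymplectic case give degree $-1$ to the vectors of the opposite weights. All other basis vectors have degree zero. Then $\fg(0)=\fgl(m_0|1)\oplus\fg'$, where $\fg'$ is $\fgl(m-m_0|n-1)$ or $\osp(m-2m_0|2n-2)$. Moreover, $x_r=x_1+x'$ with $x'\in\fg'$.

Let $T$ be $L_0$ with the zero action of $\fg'$. Then $\DS_{x_r}(T)=\DS_{x_1}(L_0)$, with the zero action of $\fg'_{x'}$. By Lemmas \ref{lemsimple} and \ref{lemtop}, the module $L:=L(T)$ has the required property.\qed

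\section{Computation of $\DS_x(L(c,M))$}

\subsection{The modules $L(c,M)$}\label{LcM}
Take $\fg:=\fgl(N+1|1)\oplus\fk$. We label the even basis vectors of $\Bbbk^{N+1|1}$ by $a,1,\ldots,N$ and the odd one by $b$. The indices $i,j$ run over $1,\ldots,N$. Set
$$x:=x_1=E_{ab},\qquad y:=E_{ba},\qquad h:=[x,y]=E_{aa}+E_{bb}.$$
The subalgebra $\fgl(N)\oplus\fk$ commutes with $x$ and maps isomorphically onto $\fg_x$. We grade $\fg$ by
$$\fg(1)=\langle E_{aj},E_{bj}\rangle,\qquad\fg(0)=\fgl(1|1)\oplus\fgl(N)\oplus\fk,\qquad\fg(-1)=\langle E_{ia},E_{ib}\rangle.$$

For $c\in\Bbbk$ let $K_c$ be the simple $\fgl(1|1)$-module with an even basis vector $v_+$ and an odd basis vector $v_-$, where
$$\begin{array}{llll}
xv_+=0,&yv_+=v_-,&E_{aa}v_+=(c+1)v_+,&E_{bb}v_+=-cv_+,\\
xv_-=v_+,&yv_-=0,&E_{aa}v_-=cv_-,&E_{bb}v_-=(1-c)v_-.
\end{array}$$
For a simple module $M$ over $\fgl(N)\oplus\fk$ we set
$$L(c,M):=L(K_c\otimes M).$$
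By Lemma \ref{lemsimple} this module is simple. In characteristic $p$ it is restricted if $\fk=0$, $c\in\mathbb F_p$ and $M$ is restricted.

Since $x$ and $\fg_x$ lie in degree zero, each graded component of $\DS_x(L(c,M))$ is a direct summand.

\subsection{}\label{thmA}
\begin{stmt}{Theorem}
The component of degree $-1$ of $\DS_x(L(c,M))$ is isomorphic to $H_c(M)$ as a module over $\fgl(N)\oplus\fk$. If $\operatorname{char}\Bbbk=0$, then all other components vanish.
\end{stmt}

\subsubsection{Example}
Let $M$ be trivial and $c=0$. Then $X=0$ and $H_0(M)=V$. The module $L(0,M)$ is the natural module $\Bbbk^{N+1|1}$, and its cohomology is indeed $V$.

\subsection{Proof}
Set $L:=L(c,M)$. The element $h$ acts on $L(j)$ by $1+j$. It acts by zero on $\DS_x(L)$, because $h=xy+yx$. This proves the second assertion.

\subsubsection{The component $L(-1)$}
One has $L(-1)=P/R$, where
$$P:=\fg(-1)\otimes K_c\otimes M,\qquad R:=\{u\in P\mid\fg(1)u=0\}.$$
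We identify $P$ with $W^{\oplus4}$, as a module over $\fgl(N)\oplus\fk$, by sending $(w_1,w_2,w_3,w_4)$ to
$$u=\sum_i\Bigl(E_{ia}(v_+\otimes w_1^i)+E_{ia}(v_-\otimes w_2^i)+E_{ib}(v_+\otimes w_3^i)+E_{ib}(v_-\otimes w_4^i)\Bigr).$$
The first and the fourth copies of $W$ are even, and the other two are odd. One has
$$\begin{array}{ll}
{}[E_{aj},E_{ia}]=\delta_{ij}E_{aa}-E_{ij},\qquad&[E_{aj},E_{ib}]=\delta_{ij}x,\\
{}[E_{bj},E_{ia}]=\delta_{ij}y,&[E_{bj},E_{ib}]=\delta_{ij}E_{bb}+E_{ij}.
\end{array}$$
Using \eqref{eqX} and $Y=X-c$ we obtain
\begin{align*}
E_{aj}u&=v_+\otimes\bigl((1-Y)w_1+w_4\bigr)^j-v_-\otimes(Yw_2)^j,\\
E_{bj}u&=v_+\otimes(Yw_3)^j+v_-\otimes\bigl(w_1+(1+Y)w_4\bigr)^j.
\end{align*}
The equation $w_4=(Y-1)w_1$ turns $w_1+(1+Y)w_4$ into $Y^2w_1$. Therefore
\begin{equation}\label{eqR}
R=\bigl\{(w_1,w_2,w_3,(Y-1)w_1)\ \big|\ w_1\in\Ker Y^2,\ \ w_2,w_3\in\Ker Y\bigr\}.
\end{equation}

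\subsubsection{The differential}
Since $[x,E_{ia}]=-E_{ib}$ and $[x,E_{ib}]=0$, one has
\begin{equation}\label{eqx}
x(w_1,w_2,w_3,w_4)=(w_2,\,0,\,-w_1-w_4,\,-w_2).
\end{equation}
The kernel and the image of $x$ on $P$ both consist of the vectors $(w_1,0,w_3,-w_1)$. Thus $\DS_x(P)=0$, and the connecting homomorphism gives
$$\DS_x(L(-1))\cong\Pi\DS_x(R).$$
By \eqref{eqR} and \eqref{eqx},
\begin{align*}
\Ker_Rx&=\{(w_1,0,w_3,-w_1)\mid w_1,w_3\in\Ker Y\},\\
xR&=\{(w_1,0,w_3,-w_1)\mid w_1\in\Ker Y,\ w_3\in Y(\Ker Y^2)\}.
\end{align*}
Since $Y(\Ker Y^2)=\Ker Y\cap\im Y$ and the third copy of $W$ is odd, we get $\DS_x(R)\cong\Pi H_c(M)$. This completes the proof.\qed

\section{Positive characteristic}
In this section $\operatorname{char}\Bbbk=p>2$, $\fk=0$ and $G:=SL_N$. We denote by $G_1$ the first Frobenius kernel of $G$.

\subsection{}\label{corH}
\begin{stmt}{Corollary}
Assume that $\DS$ is semisimple for $\fgl(N+1|1)$ in characteristic $p$. Then $H_c(M)$ is semisimple over $\fsl(N)$ for each simple $GL_N$-module $M$ and each $c\in\mathbb F_p$.
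\end{stmt}

\begin{proof}
As a $\fgl(N)$-module, $M$ is a sum of copies of a simple restricted module $M_0$. Hence $H_c(M)$ is a sum of copies of $H_c(M_0)$. The module $L(c,M_0)$ is simple and restricted, so $H_c(M_0)$ is semisimple by Theorem \ref{thmA}. It remains to use \ref{notG}.
\end{proof}

We will need to pass from the Lie algebra to the group. Write each dominant weight as $\kappa=\kappa_0+p\kappa_1$ with $\kappa_0$ restricted.

\subsection{}\label{lemG1}
\begin{stmt}{Lemma}
Let $Z$ be a finite-dimensional $G$-module which is semisimple over $\fsl(N)$. Assume that either all composition factors of $Z$ have restricted highest weights, or $p>N$ and all these weights lie in $\cJ$. Then $Z$ is a semisimple $G$-module.
\end{stmt}

\begin{proof}
By \cite[II.3.16]{Jan},
$$Z\cong\bigoplus_{\kappa_0}L(\kappa_0)\otimes\Hom_{G_1}(L(\kappa_0),Z).$$
Each Hom-space is the Frobenius twist of a $G$-module $Z_{\kappa_0}$. The composition factors of $Z_{\kappa_0}$ are the $L(\kappa_1)$ such that $L(\kappa_0+p\kappa_1)$ occurs in $Z$.

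In the first case all $\kappa_1$ are zero. In the second case $p\langle\kappa_1,\alpha_0^\vee\rangle<p(p-N+2)$, so $\langle\kappa_1+\rho,\alpha_0^\vee\rangle\leq p$. Thus $\kappa_1$ lies in the closure of the fundamental alcove, and distinct weights of this kind are not linked. Since simple $G$-modules have no self-extensions, $Z_{\kappa_0}$ is semisimple in both cases. Steinberg's tensor product theorem finishes the proof.
\end{proof}

\subsection{An explicit example}
We prove Theorem B (i). Take $N:=p^2+2p$, so that $N+1=(p+1)^2$. For $2j\leq d\leq N$ let $\lambda(d,j)$ be the partition $(2^j,1^{d-2j})$ of $d$. These weights are restricted, since $p\geq3$. All composition factors of $\Delta(\lambda(d,j))$ are of the form $L(\lambda(d,i))$ with $i\leq j$.

\subsubsection{Decomposition numbers}
Say that $u$ \emph{contains} $t>0$ if $t$ has fewer digits than $u$ in base $p$ and each non-zero digit of $t$ equals the corresponding digit of $u$. James' theorem on two-row Specht modules \cite[24.15]{Jam}, transported to $GL_N$ by the Schur functor \cite[\S6.6]{Gr}, states that for $i<j$
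\begin{equation}\label{james}
[\Delta(\lambda(d,j)):L(\lambda(d,i))]=\begin{cases}1&\text{if $d-2i+1$ contains $j-i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Set
$$\lambda:=\lambda(N-1,p),\qquad\nu:=\lambda(N,p),\qquad\nu^+:=\lambda(N,p+1).$$

\subsubsection{}\label{lemdec}
\begin{stmt}{Lemma}
The module $\Delta(\lambda)$ is simple, and $\Delta(\nu^+)$ has length at least $3$.
\end{stmt}

\begin{proof}
For $\Delta(\lambda)$ we have to check that $p^2+2t$ does not contain $t$ for $1\leq t\leq p$. For $t<p$ the last digits differ, since $2t\not\equiv t$ modulo $p$. For $t=p$ the coefficients of $p$ are $2$ and $1$.

For $\Delta(\nu^+)$ take $i=p$ and $i=1$ in \eqref{james}. The number $p^2+1$ contains $1$, and $p^2+2p-1=p^2+p+(p-1)$ contains $p$. Together with $L(\nu^+)$ this gives three composition factors.
\end{proof}

\subsubsection{}\label{propex}
\begin{stmt}{Proposition}
For $M:=L(\lambda)$ the module $H_1(M)$ is not semisimple over $\fsl(N)$.
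\end{stmt}

\begin{proof}
By Lemma \ref{lemdec}, $M=\Delta(\lambda)$. A box can be added to $\lambda=(2^p,1^{p^2-1})$ in the rows $1$, $p+1$ and $p^2+p$. By \ref{eigen}, the corresponding eigenvalues of $X$ are $2$, $1$ and $1$. Let $\Theta$ be the generalized $1$-eigenspace of $X$ on $V\otimes M$, and set $Y:=X-1$. There is an exact sequence
$$0\to\Delta(\nu^+)\to\Theta\to\Delta(\nu)\to0,$$
and $Y$ acts by zero on both outer terms. Hence $Y\Theta$ is a quotient of $\Delta(\nu)$, and
$$Y\Theta\subset\Delta(\nu^+)\subset\Ker Y.$$

The modules $V$ and $M$ carry non-degenerate contravariant forms. The operator $X$ is self-adjoint for their product $\langle\,,\rangle$, so this product is non-degenerate on $\Theta$. Therefore $(Yw,Yw')\mapsto\langle Yw,w'\rangle$ is a well-defined non-degenerate contravariant form on $Y\Theta$. A quotient of a Weyl module with such a form is simple or zero, because its radical is orthogonal to the highest weight vector and hence to the whole module. Thus $Y\Theta$ has length at most one.

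It follows that $Z:=\Delta(\nu^+)/Y\Theta$ is a submodule of $H_1(M)$ which has a simple head and length at least two. So $Z$ is not semisimple over $G$. Its composition factors are restricted, and Lemma \ref{lemG1} shows that $Z$ is not semisimple over $\fsl(N)$.
\end{proof}

By Theorem \ref{thmA}, the simple restricted $\fgl((p+1)^2|1)$-module $L(1,M)$ has a non-semisimple image under $\DS_{x_1}$. This proves Theorem B (i).

\subsection{Wall-crossing}
The following observation identifies $H(\Theta)$ with a middle layer.

\subsubsection{}\label{lemheart}
\begin{stmt}{Lemma}
Let $\Theta$ be a module of finite length whose head and socle are both isomorphic to a simple module $S$, and let $[\Theta:S]=2$. If $Y$ is a non-zero nilpotent endomorphism of $\Theta$, then $\im Y=\soc\Theta$ and $\Ker Y=\rad\Theta$.
\end{stmt}

\begin{proof}
The kernel of $Y$ is non-zero, so it contains $\soc\Theta$. Hence $[\im Y:S]\leq1$. The module $\im Y$ is a non-zero quotient and a submodule of $\Theta$, so its head and its socle are isomorphic to $S$. This forces $\im Y\cong S$, and both assertions follow.
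\end{proof}

\subsubsection{Results used below}\label{facts}
Let $p>N\geq2$. Denote by $s$ a simple reflection of the affine Weyl group.

The criterion of Cline, Parshall and Scott \cite[\S5]{CPS} says that Lusztig's character formula holds if and only if
\begin{equation}\label{eqext}
\Ext^1_G(L(w\cdot0),L(ws\cdot0))\neq0
\end{equation}
whenever $w\cdot0<ws\cdot0$ and both weights lie in $\cJ$.

Let $\lambda$ be a weight in the open fundamental alcove. Let $\mu$ be a weight in the closed alcove which lies on the $s$-wall and on no other wall. The translation functor $T_0^\lambda$ is an equivalence taking $L(w\cdot0)$ to $L(w\cdot\lambda)$. If $w\cdot\lambda<ws\cdot\lambda$ are dominant, then $\Theta:=T_\mu^\lambda L(w\cdot\mu)$ has the following properties (see \cite[II.7.9--7.20]{Jan}):
\begin{itemize}
\item its head and its socle are isomorphic to $L(w\cdot\lambda)$;
\item $[\Theta:L(w\cdot\lambda)]=2$ and $[\Theta:L(ws\cdot\lambda)]=1$;
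\item all its weights are less than or equal to $ws\cdot\lambda$.
\end{itemize}

\subsubsection{Proof of Theorem B (ii)}
Fix $w$ and $s$ as in \eqref{eqext}. We first choose $\lambda$ and $\mu$. Describe a weight $\lambda$ by the integers
$$n_a:=\langle\lambda+\rho,\alpha_a^\vee\rangle\quad(1\leq a<N),\qquad n_N:=p-\langle\lambda+\rho,\alpha_0^\vee\rangle.$$
Their sum is $p$, and the open fundamental alcove is given by $n_a>0$ for all $a$. Let $n_a=0$ be the equation of the $s$-wall. Take $\lambda$ in the open alcove with $n_a=1$ and set $\mu:=\lambda-\vareps_a$. Subtracting $\vareps_a$ decreases $n_a$ by one, increases $n_{a-1}$ by one (indices are taken modulo $N$), and does not change the other coordinates. Thus $\mu$ lies on the $s$-wall only.

Since $\lambda-\mu$ is a weight of $V$, the functor $T_\mu^\lambda$ is tensoring with $V$ followed by the projection onto the linkage class of $\lambda$. Extend $M:=L(w\cdot\mu)$ to a simple $GL_N$-module. Then $\Theta:=T_\mu^\lambda M$ is a direct summand of $V\otimes M$, and the decomposition into linkage classes is $X$-stable. The module $\Theta$ is indecomposable, so $X$ has a single eigenvalue $c$ on it. By \ref{eigen}, $c\in\mathbb F_p$.

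By Corollary \ref{corH}, the direct summand $H(\Theta)$ of $H_c(M)$ is semisimple over $\fsl(N)$. The weight $ws\cdot\lambda$ lies in the same alcove as $ws\cdot0$, so it belongs to $\cJ$. Hence the highest weights of all composition factors of $\Theta$ lie in $\cJ$. By Lemma \ref{lemG1}, $H(\Theta)$ is a semisimple $G$-module.

If $Y=X-c$ were zero on $\Theta$, then $H(\Theta)=\Theta$, which is not semisimple. Therefore Lemma \ref{lemheart} applies and gives
$$H(\Theta)=\rad\Theta/\soc\Theta.$$
The module $L(ws\cdot\lambda)$ is a composition factor of this semisimple module, so it is a quotient of $\rad\Theta$. Since $\Theta$ has simple head $L(w\cdot\lambda)$, we obtain a non-split extension of $L(w\cdot\lambda)$ by $L(ws\cdot\lambda)$. Translating back to the weight $0$ gives \eqref{eqext}.\qed

\subsubsection{Proof of Theorem B (iii)}
By Williamson's theorem and the appendix by Kontorovich, McNamara and Williamson \cite{W}, there is $\gamma_0>1$ with the following property. For each sufficiently large $N$ there is a prime $p>\gamma_0^N$ for which Lusztig's character formula fails for $SL_N$. For large $N$ this prime exceeds $N$. Apply (ii) with $m=N+1$ and take any $\gamma$ with $1<\gamma<\gamma_0$.\qed

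\subsubsection{Example}
By \cite{W}, the Fibonacci number $F_{i+1}$ occurs as torsion in $SL_{3i+5}$. The number $F_{13}=233$ is prime, so Lusztig's formula fails for $SL_{41}$ in characteristic $233$. Hence $\DS$ is not semisimple for $\fgl(42|1)$ in this characteristic.

\section{Modules of infinite length}
In this section $\Bbbk=\mathbb C$. We take $N=2$ and $\fk=\fgl(2)$, and set $\fa:=\fgl(2)\oplus\fk$. We extend modules over $\fsl(2)\oplus\fsl(2)$ to $\fa$ by letting both identity matrices act by zero.

\subsection{Stafford's example}\label{staff}
By \cite[Theorem 4.1]{St}, there are a simple module $S'$ and a finite-dimensional module $E$ over $\fsl(2)\oplus\fsl(2)$ such that $E\otimes S'$ has infinite length.

Let $V_1,V_2$ be the natural modules of the two summands. Suppose that $V_1\otimes S$ and $V_2\otimes S$ have finite length for all simple $S$. Then tensoring with $V_1^{\otimes i}\otimes V_2^{\otimes j}$ preserves finite length, and hence so does tensoring with $E$. This contradicts Stafford's theorem. Interchanging the summands if necessary, we obtain a simple $\fa$-module $S$ such that $W:=V\otimes S$ has infinite length, where $V=V_1$.

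\subsection{}\label{propinf}
\begin{stmt}{Proposition}
For some $c\in\mathbb C$ the $\fa$-module $H_c(S)$ has infinite length and is not semisimple.
\end{stmt}

\begin{proof}
Let $\{u_r\}$ and $\{u^r\}$ be bases of the first copy of $\fsl(2)$ which are dual with respect to the trace form. The identity matrix acts on $S$ by zero, so $X=\sum_ru_r\otimes u^r$. For $u,u'\in\fsl(2)$ one has $uu'+u'u=\tr(uu')$ in $\End V$. Moreover, $\sum_{r,t}[u_r,u_t]\otimes[u^r,u^t]=-4X$. These two identities give
\begin{gather}
X^2+X=\tfrac12\sum_r1\otimes u_ru^r,\label{eqquad}\\
X(u\otimes1)+(u\otimes1)X=1\otimes u\qquad\text{for }u\in\fsl(2).\label{eqanti}
\end{gather}
By Dixmier's lemma the right-hand side of \eqref{eqquad} is a scalar. Thus $X$ satisfies a quadratic equation with roots $c_1,c_2$, where $c_1+c_2=-1$.

If $c_1\neq c_2$, then $W=H_{c_1}(S)\oplus H_{c_2}(S)$, and one of the summands has infinite length.

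Now let $c_1=c_2=-\frac12$. Then $Y:=X+\frac12$ satisfies $Y^2=0$. The filtration $\im Y\subset\Ker Y\subset W$ has the sections $\im Y$, $H_{-1/2}(S)$ and $\im Y$. It is therefore enough to show that $\im Y$ is simple or zero.

Let $A$ be a non-zero $\fa$-submodule of $\im Y$. Then $YA=0$. By \eqref{eqanti}, for $u\in\fsl(2)$ and $w\in A$ one has
$$Y(u\otimes1)w=(u\otimes1+1\otimes u)w\in A.$$
Since $\End V=\mathbb C\oplus\fsl(2)$, the space $A':=(\End V\otimes1)A$ satisfies $YA'\subset A$. On the other hand, $A'$ is stable under $\End V\otimes1$ and under the diagonal action of $\fa$. Hence it is stable under $\End V\otimes\cU(\fa)$. As $S$ is simple, this gives $A'=W$. Therefore $\im Y=YA'\subset A$, as required.

In both cases $H_c(S)$ is a subquotient of the finitely generated module $W$, so it is Noetherian. A Noetherian module of infinite length is not semisimple.
\end{proof}

\subsection{Proof of Theorem C}
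Take $c$ as in Proposition \ref{propinf}. Then $T:=L(c,S)$ is a simple module over $\fgl(3|1)\oplus\fgl(2)$, and $\DS_{x_1}(T)\cong H_c(S)$ by Theorem \ref{thmA}. The algebra $\fgl(3|1)\oplus\fgl(2)$ is the degree zero part of a grading of $\fgl(5|1)$. By Lemmas \ref{lemsimple} and \ref{lemtop}, $L:=L(T)$ is a simple $\fgl(5|1)$-module such that $\DS_{x_1}(L)$ has infinite length and is not semisimple.\qed

\subsection{Remark: category $\mathcal O$}
Theorem C does not concern highest weight modules, but Theorem \ref{thmA} also applies to them. If $M$ is a simple highest weight $\fgl(N)$-module, then $L(c,M)$ is a simple highest weight module. The translations of simple modules out of a wall in category $\mathcal O$ satisfy the assumptions of Lemma \ref{lemheart}, see \cite[7.14]{Hu}.

Consequently, the semisimplicity of $\DS_{x_1}$ on simple highest weight $\fgl(N+1|1)$-modules implies that the middle layers of wall-crossing for $\fsl(N)$ are semisimple. By \cite{V}, the latter statement is equivalent to the Kazhdan--Lusztig formula. Thus any proof of Serganova's conjecture which covers highest weight modules also proves the Kazhdan--Lusztig formula in type $A$.

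\end{document}
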